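# A short proof of Soshnikov's formula for the Janossy kernel of a Pfaffian ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soshnikov proved that the Janossy kernel $K_I(1+JK_I)^{-1}$ of a Pfaffian ensemble on $X$ is given by the same formula as the correlation kernel $K$, with all integrals taken over $X\setminus I$. We prove this in a few lines. The two kernels are solution operators of one linear system, and passing from $X$ to $X\setminus I$ only moves a term into the source. The proof also removes one of Soshnikov's invertibility hypotheses and shows that the other is necessary.

## 1. The theorem

Let $(X,\lambda)$ be a $\sigma$-finite measure space and $I\subset X$ a measurable set. Let $\phi_1,\dots,\phi_{2n}$ be complex functions on $X$, and let $\epsilon(x,y)=-\epsilon(y,x)$ be an antisymmetric kernel. Write
$$
V=\operatorname{span}(\phi_1,\dots,\phi_{2n}),\qquad
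\langle a,b\rangle=\int_X ab\,d\lambda,\qquad
(\epsilon a)(x)=\int_X\epsilon(x,y)a(y)\,\lambda(dy).
$$
The pairing is bilinear, and $a\perp V$ means that $\langle a,\phi_k\rangle=0$ for all $k$. The indicator of a set $S$ is $\chi_S$. Functions on $I$ are extended by zero to $X$.

Soshnikov [S1] works with operators on $L^2(I)$ and leaves integrability implicit. We use the following convention.

> **(A)** The operator $\epsilon$ is defined on $D=V+L^2(I)$. For $a,b\in D$, the functions $a$ and $\epsilon a$ are square integrable on $I$, and
> $$\langle a,\epsilon b\rangle=-\langle\epsilon a,b\rangle, \tag{1}$$
> both integrals being convergent.

This holds, for example, if $\phi_j\in L^2(X)$ and $\epsilon$ is any bounded antisymmetric operator on $L^2(X)$. In particular, the $\delta$-function kernels of the $\beta=2$ and $\beta=4$ ensembles are allowed. Section 4.3 shows that (A) costs no generality.

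For $S=X$ or $S=X\setminus I$, put
$$
\epsilon_S\phi=\epsilon(\chi_S\phi),\qquad
M^S_{jk}=\langle\chi_S\phi_j,\epsilon_S\phi_k\rangle
=\iint_{S\times S}\phi_j(x)\epsilon(x,y)\phi_k(y)\,\lambda(dx)\lambda(dy).
$$
When $M^S$ is invertible, let $(M^S)^{-t}$ be its inverse transpose, and define
$$
K^S(x,y)=\sum_{j,k=1}^{2n}
\begin{pmatrix}\phi_j(x)\\ \epsilon_S\phi_j(x)\end{pmatrix}
(M^S)^{-t}_{jk}
\begin{pmatrix}\phi_k(y)&\epsilon_S\phi_k(y)\end{pmatrix}
-\begin{pmatrix}0&0\\0&\epsilon(x,y)\end{pmatrix}. \tag{2}
$$
Let $H=L^2(I)\oplus L^2(I)$. For $h\in H$, the integral $K^Sh$ is a pair of functions on all of $X$. Restricting it to $I$ gives an operator $K^S_I=\chi_IK^S$ on $H$. Finally, let
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{so that}\qquad J(u,v)=(v,-u).
$$

These objects come from the *Pfaffian ensemble*, the $2n$-particle ensemble with density proportional to $\det(\phi_j(x_k))\operatorname{pf}(\epsilon(x_j,x_k))$. Its correlation functions are $\operatorname{pf}(K^X(x_i,x_j))$ [R, Theorem 1.1]. Its Janossy densities on $I$ are $\mathrm{const}(I)\operatorname{pf}(L_I(x_i,x_j))$ (see [R, S1]), where the *Janossy kernel* is defined by
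$$
L_I=K^X_I\,(1+JK^X_I)^{-1}.
$$
Neither probabilistic fact is used below. The main result of [S1], Theorem 1.1 there, is the evaluation of $L_I$.

**Theorem.** *Suppose that $M^X$ and $M^{X\setminus I}$ are invertible. Then $1+JK^X_I$ is invertible on $H$, and*
$$
K^X_I\,(1+JK^X_I)^{-1}=K^{X\setminus I}_I .
$$
*That is, $L_I(x,y)$ is given on $I\times I$ by formula (2) with $S=X\setminus I$.*

## 2. Earlier proofs and what is new

**The Pfaffian case.** The only published proof I know is Soshnikov's [S1, §3]. It finds a common invariant subspace of the two operators, spanned by $6n$ vectors. It computes both operators there as $3\times3$ block matrices, computes the resolvent of one of them, and then treats two further subspaces separately. This takes about thirty numbered formulas. The proof also assumes that the matrix $M^I$, defined by integration over $I\times I$, is invertible, and it leaves a degenerate case to the reader.

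**The determinantal case.** Borodin and Soshnikov [BS] proved the determinantal analogue, and Soshnikov [S2] extended it to multilevel determinantal ensembles. Harnad [H] gave a much simpler proof of that extension, with general weights in place of indicators. He multiplies the two kernels and evaluates the product by four auxiliary identities.

Harnad's method can be adapted to the Pfaffian case, as can the Woodbury inversion formula. These are the shortest routes I know by existing methods. Following (2), one writes the two operators as $U(M^X)^{-t}U^t-E$ and $\widetilde U(M^{X\setminus I})^{-t}\widetilde U^t-E$. One then proves
$$
EJE=0,\qquad \widetilde U=(1+EJ)U,\qquad \widetilde U^tJU=M^X-M^{X\setminus I},
$$
substitutes these identities and their transposes, and collects terms.

**Conditioning.** Bufetov, Cunden and Qiu [BCQ] showed that reweighting a Pfaffian process by a multiplicative functional gives a Pfaffian process with a kernel of resolvent type. A statement about point processes does not by itself prove the Theorem, because correlation functions do not determine the kernel. The same caution appears in [BS, §5].

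**What is new.** The main contribution is the proof in Section 3. It never expands a product of the two kernels and never relates $M^X$ to $M^{X\setminus I}$. It uses no invariant subspace, inversion formula or Pfaffian identity, and it cites no result. Its one substantive computation is a single application of (1), which serves both kernels at once.

The argument also gives three refinements of [S1].

- It needs no assumption on $M^I$ and has no degenerate case. Note that $M^I$ is singular whenever $I$ has fewer than $2n$ points.
- It shows that invertibility of $M^{X\setminus I}$ is necessary (§4.1).
- It applies unchanged to weights, as in Harnad's determinantal theorem (§4.2).

**Sources of the idea.** Moving a perturbation into the source term is the classical way to derive a resolvent identity for Green's functions. The lemma below is a Pfaffian version of the familiar description of a projection by its range and an orthogonality condition. It is also related to the work of Borodin and Rains [BR, §1], who obtain the correlation kernel on a finite set by inverting a sparse block matrix.

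## 3. Proof

**Lemma.** *Let $M^S$ be invertible and let $(f,g)\in H$. Then $K^S(f,g)=(u,v)$ if and only if*
$$
u\in V,\qquad v=\epsilon(\chi_Su-g),\qquad f+\chi_Sv\perp V. \tag{3}
$$

*Proof.* By (2), the equation $K^S(f,g)=(u,v)$ says that $u=\sum_jc_j\phi_j$ and $v=\epsilon(\chi_Su-g)$, where the coefficients solve
$$
\langle f,\phi_k\rangle+\langle g,\epsilon_S\phi_k\rangle-\sum_jc_jM^S_{jk}=0\qquad(k=1,\dots,2n).
$$
The sum over $j$ equals $\langle\chi_Su,\epsilon_S\phi_k\rangle$. So, by (1), the left side is
$$
\langle f,\phi_k\rangle-\langle\chi_Su-g,\ \epsilon(\chi_S\phi_k)\rangle
=\langle f+\chi_Sv,\ \phi_k\rangle.\qquad\square
$$

*Proof of the Theorem.* Write $h=(f,g)$ and $z=(u,v)$. The conditions (3) involve $S$ and $h$ only through
$$
(f+\chi_Sv,\ g-\chi_Su)=h+\chi_SJz .
$$
This expression does not change when we replace $S=X$ by $X\setminus I$ and add $\chi_IJz$ to $h$. Hence, whenever $h$ and $\chi_Iz$ lie in $H$,
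$$
K^Xh=z\quad\Longleftrightarrow\quad K^{X\setminus I}(h+\chi_IJz)=z. \tag{4}
$$

Put $K=K^X_I$ and $L=K^{X\setminus I}_I$. Apply (4) from left to right, with $h\in H$ arbitrary and $z=K^Xh$. Then apply it from right to left, with $h'\in H$ arbitrary, $z=K^{X\setminus I}h'$ and $h=h'-\chi_IJz$. Restricting to $I$, we get
$$
L(1+JK)=K\qquad\text{and}\qquad K(1-JL)=L .
$$
The first identity gives $(1-JL)(1+JK)=1$, and the second gives $(1+JK)(1-JL)=1$. So $1+JK$ is invertible, and $L=K(1+JK)^{-1}$. $\square$

## 4. Complements

### 4.1. The hypothesis is necessary

**Proposition.** *If $M^X$ is invertible and $M^{X\setminus I}$ is singular, then $1+JK^X_I$ is not injective.*

*Proof.* Let $S=X\setminus I$, and choose $c\ne0$ with $\sum_jc_jM^S_{jk}=0$ for all $k$. Put $u=\sum_jc_j\phi_j$, $v=\epsilon(\chi_Su)$ and $z=(u,v)$. By (1),
$$
\langle\chi_Sv,\phi_k\rangle=-\sum_jc_jM^S_{jk}=0 .
$$
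So $z$ satisfies (3) for the set $X\setminus I$ with source $0$. As in Section 3, it then satisfies (3) for the set $X$ with source $h=-\chi_IJz$. The Lemma gives $K^Xh=z$, and therefore
$$
(1+JK^X_I)h=h+\chi_IJz=0 .
$$
Since $M^X$ is invertible, the $\phi_j$ are linearly independent, so $z\neq0$. As $K^Xh=z$, it follows that $h\ne0$. $\square$

Thus Soshnikov's formula holds whenever $L_I$ is defined.

### 4.2. Weights

Let $\theta$ be a bounded measurable complex function vanishing outside $I$, and put $w=1-\theta$. Define $M^w$, $K^w$ and $K^w_I$ by replacing $\chi_S$ with $w$ in Section 1. *If $M^X$ and $M^w$ are invertible, then*
$$
K^w_I=K^X_I\,(1+\theta JK^X_I)^{-1}.
$$

Indeed, $wV\subset D$, so the Lemma and its proof hold with $w$ in place of $\chi_S$. The equivalence (4) becomes
$$
K^Xh=z\quad\Longleftrightarrow\quad K^w(h+\theta Jz)=z,
$$
and the rest of the proof holds with $\theta J$ in place of $J$.

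### 4.3. Integrability

Suppose only that the objects in the Theorem make sense as written:

- the double integrals defining $M^X$ converge absolutely;
- $\phi_j$ and $\epsilon\phi_j$ are square integrable on $I$;
- the restriction of $\epsilon$ to $I\times I$ is an antisymmetric operator on $L^2(I)$.

What may be missing from (A) is control of $\epsilon g$ on $X\setminus I$ for $g\in L^2(I)$. We can supply it without changing the statement.

Points of $X\setminus I$ where every $\phi_j$ vanishes play no role and may be discarded. Take a basis $(\psi_i)$ of $\chi_{X\setminus I}V$, and functions $\eta_i$ on $X\setminus I$ with $\langle\psi_i,\eta_j\rangle=\delta_{ij}$. Keep each $\epsilon\psi_i$ as it is. For $g\in L^2(I)$, keep $\epsilon g$ on $I$, and redefine it on $X\setminus I$ to be
$$
-\sum_i\langle\epsilon\psi_i,g\rangle\,\eta_i .
$$
Then $\langle\psi_i,\epsilon g\rangle=-\langle\epsilon\psi_i,g\rangle$, so (A) holds on $D=\chi_{X\setminus I}V\oplus L^2(I)$. No function has changed on $I$, and by Fubini's theorem neither matrix $M^S$ has changed. The operators $K^S_I$ are therefore the same as before, and the Theorem applies to them.

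Finally, Section 3 does not use the Hilbert space structure of $H$. For example, let $\phi_j\in L^1(X)$ and let $\epsilon(x,y)$ be a bounded function, such as $\frac12\operatorname{sgn}(y-x)$ with Lebesgue measure. Then $K^S_I$ maps $L^\infty(I)\oplus L^1(I)$ to $L^1(I)\oplus L^\infty(I)$, and $J$ maps back. The same proof gives the Theorem on these spaces, even when $\epsilon$ is unbounded on $L^2(I)$.
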